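\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\adv}{\operatorname{Adv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathsf C}
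\newcommand{\sS}{\mathsf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}

\title{Low-degree hardness rules out eigenvalue tests\\ at a sharp degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much low-degree hardness is needed to defeat every eigenvalue test against the Gaussian orthogonal ensemble (GOE) after Gaussian noise of level $T$. For fixed $T$, Chen and Li proved that vanishing advantage at degree $C\log n$ suffices, with an unspecified constant $C$. We show that the likelihood ratio of the noisy spectrum is close in $L^1$ to the low-degree likelihood ratio. In particular, bounded advantage already implies contiguity. For fixed $T$, this starts at degree $\frac4T(\log n-\frac12\log\log n)$, up to a bounded window. Below the window we construct distributions with zero advantage whose noisy eigenvalues are detected with probability $1-o(1)$. We also allow $T$ to vanish like a small power of $n$, and the critical degree is then of order $T^{-1}\log n+T^{-2}$.

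The proof has three steps and uses no local law or rigidity estimate. The first shows that the Chebyshev statistics of the spectrum evolve as independent Ornstein--Uhlenbeck processes. The second uses a polynomial minorant of the Dyson interaction to show that a few of these statistics determine the whole noisy spectrum. The third approximates every test in the resulting Gaussian model by a low-degree polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

The low-degree method predicts that a testing problem is hard when polynomials of small degree cannot separate the planted distribution from the null \cite{Hop18,KWB22}. Its central quantity is the degree-$D$ advantage, defined in \eqref{eq:adv} below. Since noise damps the high-degree part of a likelihood ratio, one expects a bound on the advantage to restrict what can be done with noisy data.

\begin{conjecture}[Low-degree conjecture, informal; {\cite[Conjecture~2.2.4]{Hop18}}]
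Suppose that the null is a product measure, the planted law is permutation symmetric, and the advantage at degree $(\log n)^{1+\Omega(1)}$ is $O(1)$. Then, after a constant amount of noise, no polynomial-time test has both error probabilities $o(1)$.
\end{conjecture}

In this generality the conjecture is false \cite{HW21,BHJK25,Mao26}, so it is natural to ask for which tests it holds. Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel \cite{HKKLMT26} began this program and raised the case of spectral methods. Chen and Li \cite[Theorem~1.1]{CL26} answered their question for eigenvalues and the GOE null. They proved that for each fixed noise level $T$ there is a constant $C$ such that advantage $o(1)$ at degree $C\log n$ forces the noisy spectrum to converge to the GOE spectrum in total variation.

That theorem assumes vanishing advantage, whereas the conjecture assumes only bounded advantage. It also leaves open the degree that is really needed, the rate of convergence, and the case of vanishing noise. In this paper we address all four points through one estimate (Theorem~\ref{thm:main}), which says that after noise the low-degree likelihood ratio is essentially the true likelihood ratio of the spectrum. Two constructions (Theorem~\ref{thm:lower}) show that its conditions on the degree are sharp.

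\subsection{Main results}

Write $Q_n$ for the GOE, normalized so that off-diagonal entries have variance $1/n$ and diagonal entries have variance $2/n$. Given any law $P_n$ on real symmetric $n\times n$ matrices, $\cU_TP_n$ is the law of $e^{-T/2}X+\sqrt{1-e^{-T}}\,W$, where $X\sim P_n$ and $W\sim Q_n$ are independent. The law of the ordered eigenvalues under a matrix law $\mu$ is $\spec(\mu)$, and $\pi_n:=\spec(Q_n)$. If $P_n$ has finite moments of order $D$, we set
\begin{equation}\label{eq:adv}
\adv_{\le D}(Q_n,P_n):=\sup_q\frac{|\E_{P_n}q-\E_{Q_n}q|}{\sqrt{\Var_{Q_n}q}},
\end{equation}
the supremum being over nonconstant polynomials of degree at most $D$ in the matrix entries.

Let $\cP_D$ be the space of real symmetric polynomials of degree at most $D$ in the eigenvalues. We compare two functions of the spectrum. One is the \emph{spectral likelihood ratio} $p:=d\spec(\cU_TP_n)/d\pi_n$. The other is its \emph{low-degree version}, the unique $\ell\in\cP_D$ such that $\int \ell q\,d\pi_n=\int pq\,d\pi_n$ for all $q\in\cP_D$. Throughout the paper, $\kappa:=10^{-5}$.

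\begin{theorem}\label{thm:main}
There is an absolute constant $C_*$ such that, for every $\bar T>0$, there are $C,c>0$ with the following property. Let $n\ge2$, $n^{-\kappa}\le T\le\bar T$ and $D\ge C_*T^{-2}$. For every $P_n$ with $A:=\adv_{\le D}(Q_n,P_n)<\infty$,
\begin{equation}\label{eq:main}
\|p-\ell\|_{L^1(\pi_n)}\le\varepsilon:=C(1+A)\left(\frac{n\,e^{-DT/4}}{\sqrt{\log n}}+n^{-c}\right).
\end{equation}
\end{theorem}

We assume neither symmetry of $P_n$ nor square integrability of $p$. The first term in \eqref{eq:main} is of order one at the degree
\[
D^*(n,T):=\frac4T\Bigl(\log n-\frac12\log\log n\Bigr).
\]

\begin{corollary}\label{cor:main}
Suppose either that $T_n=T$ is fixed and $D_n-D^*(n,T)\to+\infty$, or that
\begin{equation}\label{eq:degree}
n^{-\kappa}\le T_n\le\bar T\qquad\text{and}\qquad D_n\ge\max\Bigl\{\frac{4\log n}{T_n},\frac{C_*}{T_n^2}\Bigr\}.
\end{equation}
\begin{enumerate}[label=(\alph*)]
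\item If $\adv_{\le D_n}(Q_n,P_n)=o(1)$, then $\dtv(\spec(\cU_{T_n}P_n),\pi_n)\to0$.
\item If $\adv_{\le D_n}(Q_n,P_n)=O(1)$, then $\spec(\cU_{T_n}P_n)$ is contiguous to $\pi_n$, so no eigenvalue test has both errors $o(1)$. Moreover, the polynomial threshold test $\{\ell>1\}$ minimizes the sum of the two errors among all eigenvalue tests, up to $o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both hypotheses give $\varepsilon=o(1+A)$. We check in Section~\ref{sec:ldlr} that $\|\ell-1\|_{L^2(\pi_n)}\le A$. Hence, for every event $E$,
\begin{equation}\label{eq:rates}
\dtv(\spec(\cU_TP_n),\pi_n)\le\frac{A+\varepsilon}2,\qquad
\int_Ep\,d\pi_n\le\pi_n(E)+A\sqrt{\pi_n(E)}+\varepsilon .
\end{equation}
Finally, $\int_{\{\ell>1\}}(p-1)\,d\pi_n\ge\int(\ell-1)_+\,d\pi_n-\varepsilon\ge\int(p-1)_+\,d\pi_n-2\varepsilon$.
\end{proof}

Part (a) gives the theorem of Chen and Li with $C=4/T$. If $4$ is replaced by any larger constant in \eqref{eq:degree}, then $\varepsilon/(1+A)$ in \eqref{eq:rates} is polynomially small. We next show that neither term in \eqref{eq:degree} can be dropped, even when all low-degree moments match exactly.

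\begin{theorem}[Signals below the threshold]\label{thm:lower}
Let $n^{-\kappa}\le T_n\le\bar T$ and $D_n\ge1$, and assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $n\,e^{-D_nT_n/4}/\sqrt{D_n}\to\infty$. For fixed $T$, this holds whenever $D_n-D^*(n,T)\to-\infty$.
\item $T_n\to0$ and $D_n\le10^{-6}\,T_n^{-2}$.
\end{enumerate}
Then there are orthogonally invariant laws $P_n$ such that
\[
\adv_{\le D_n}(Q_n,P_n)=0\qquad\text{and}\qquad\dtv(\spec(\cU_{T_n}P_n),\pi_n)\to1 .
\]
In case (a), a test based on one linear spectral statistic has both errors $o(1)$.
\end{theorem}

Together, the two theorems locate the degree from which vanishing, or bounded, advantage rules out eigenvalue tests:
\[
\begin{array}{ll}
D^*(n,T)+O(1)&\text{if $T$ is fixed},\\[2pt]
(4+o(1))\,T^{-1}\log n&\text{if }1/\log n\ll T\le\bar T,\\[2pt]
\Theta(T^{-1}\log n+T^{-2})&\text{if }n^{-\kappa}\le T\le\bar T.
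\end{array}
\]

\begin{remark}[What remains open]
We do not treat $T<n^{-\kappa}$, and we have made no attempt to optimize $\kappa$. We also do not identify the constant in front of $T^{-2}$. The restriction to eigenvalues cannot be removed, by \cite[Theorem~1.4]{CL26}.
\end{remark}

\subsection{Consequences}

Each of the three applications in \cite[Section~1.2]{CL26} becomes stronger. First, orthogonally invariant planted laws satisfy the low-degree conjecture for Gaussian noise under its original hypothesis of bounded advantage, and against tests of unlimited running time.

\begin{corollary}[Orthogonally invariant laws]
Under the hypotheses of Corollary~\ref{cor:main}(b), if $P_n$ is orthogonally invariant, then the matrix law $\cU_{T_n}P_n$ is contiguous to $Q_n$.
\end{corollary}

\begin{proof}
Both matrix laws arise from their spectral laws by an independent Haar conjugation, and applying a common Markov kernel preserves contiguity.
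\end{proof}

Second, in additive models the signal has to be weakened only by a factor $1-o(1)$.

\begin{corollary}[Additive models]
Let $P_{n,\lambda}$ be the law of $\lambda S_n+W$, where $S_n$ is a random symmetric matrix independent of $W\sim Q_n$. Suppose that $\adv_{\le D_n}(Q_n,P_{n,\lambda_n})=O(1)$ with $D_n/\log n\to\infty$. Put $T_n:=\max\{4\log n/D_n,\sqrt{C_*/D_n},n^{-\kappa}\}=o(1)$ and $\lambda_n':=e^{-T_n/2}\lambda_n$. Then $\spec(P_{n,\lambda_n'})$ is contiguous to $\pi_n$.
\end{corollary}

\begin{proof}
We have $P_{n,\lambda_n'}=\cU_{T_n}P_{n,\lambda_n}$, and \eqref{eq:degree} holds.
\end{proof}

Third, if the upper-triangular entries are $D_n$-wise independent with GOE marginals, then $A=0$. So $D_n$-wise independence plus noise fools every eigenvalue test as soon as \eqref{eq:degree} holds.

\subsection{Related work}

\paragraph{Consequences of low-degree bounds.}
The closest work is \cite{CL26}. From it we take the plan of following a burn-in by a coupling and a Gaussian smoothing step, the reduction to spectral polynomials, and the idea of tracking Chebyshev statistics. The list search in Theorem~\ref{thm:lower}(b) is modeled on \cite[Remark~1.3]{CL26}. The proof in \cite{CL26} relies on eigenvalue rigidity and on the homogenization theory of \cite{Bou22,LX25}, which we replace by the direct arguments of Sections~\ref{sec:linear} and~\ref{sec:coupling}. For symmetric laws on Boolean vectors, a quantitative total-variation bound at degree $O(\log n)$ is proved in \cite[Theorem~1.1]{HKKLMT26}. Operator-norm tests are treated in \cite{KWB22}, and planted graph problems in \cite{CL26b,Yu26}.

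\paragraph{Dyson Brownian motion.}
It is classical that Chebyshev statistics diagonalize the limiting fluctuations, both at equilibrium \cite{Joh98} and along the flow \cite{CD01,Isr01}. We need a quantitative version that starts far from equilibrium. The shrinking weight used to prove it is a form of the method of characteristics, as in \cite{HL19}. The synchronous coupling comes from \cite{BEYY16}, and the smoothing bound is of the type used in \cite{BCL23,CL26}. Gaining convexity by controlling slow directions separately is the idea behind \cite{ESY11,BEY12}. Lemma~\ref{lem:gap} implements it with an explicit polynomial kernel.

\paragraph{Moment matching.}
In Lemma~\ref{lem:poly} we write a density as a square and truncate the Fourier transform of its square root. This device comes from the FT-mollification of Diakonikolas, Kane, and Nelson \cite{DKN10}. We adapt it to coordinates that have different degrees and different noise levels.

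\subsection{Organization and notation}

Section~\ref{sec:overview} outlines the argument and states the two dynamical lemmas, and Section~\ref{sec:prelim} recalls standard tools. Sections~\ref{sec:linear}--\ref{sec:poly} prove Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\paragraph{Notation.}
Constants $C,c>0$ may vary between lines and depend at most on $\bar T$. From now on $n$ is large in terms of $\bar T$. We write $\|\cdot\|$ for the Euclidean norm, $\SC$ for the semicircle law on $[-2,2]$, and $\mathcal W_n$ for the set of nondecreasing vectors in $\R^n$. For a multi-index $\alpha=(\alpha_k)_{k\ge1}$, put $|\alpha|=\sum_k\alpha_k$, $\alpha!=\prod_k\alpha_k!$ and $\wt(\alpha)=\sum_kk\alpha_k$.

\section{Proof overview}\label{sec:overview}

Define the rescaled Chebyshev polynomials by
\[
\sC_k(\zeta+\zeta^{-1})=\zeta^k+\zeta^{-k},\qquad
\sS_k(\zeta+\zeta^{-1})=\zeta^k+\zeta^{k-2}+\dots+\zeta^{-k},
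\]
with $\sS_{-1}=\sS_{-2}=0$. For $x\in\R^n$ let $\nu_x:=\sum_i\delta_{x_i}-n\,\SC$. The \emph{modes} of $x$ are
\[
a_k(x):=\nu_x(\sC_k)-\mathbf 1_{\{k\text{ even}\}},\qquad \xi_k(x):=a_k(x)/\sqrt{2k},\qquad k\ge1 .
\]
The monomials $\xi^\alpha$ with $\wt(\alpha)\le D$ span $\cP_D$. Let $M$ be the least even integer with $M\ge n^{1/10000}$, write $\xi=(\xi_1,\dots,\xi_M)$, and set
\[
J:=M^{100}\sim n^{1/100},\qquad\Lambda:=n^{1/10},\qquad\eta:=\frac{\log n}J,\qquad\tau:=M^{-1/2}.
\]
We split the noise as $T=t+\tau$. The second increment is so short that it does not affect the threshold. We write $x(s)$ for the spectrum after noise of level $s$, and $\cK_sf(x):=\E[f(x(s))\mid x(0)=x]$.

\subsection{The modes become independent Gaussian channels}

We measure regularity through the \emph{envelopes}
\[
\cR(b,t_0):=\bigl\{x\in\mathcal W_n:|a_k(x)|\le b\Lambda\,e^{k(\eta+t_0/2)}\text{ for }1\le k\le J\bigr\}.
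\]
The noise damps mode $k$ at rate $k/2$, so $t_0$ is the time that $x$ needs to become regular.

\begin{lemma}\label{lem:linear}
Let $b\in[1,2]$, $0<t\le10\log n$, $0\le t_0\le t$ and $x(0)=x\in\cR(b,t_0)$. On the same probability space there is a standard Gaussian vector $g\in\R^M$ such that, with probability at least $1-e^{-J}$,
\begin{enumerate}[label=(\alph*)]
\item $x(s)\in\cR(2b,(t_0-s)_+)$ for all $s\le t$;
\item $\bigl|\xi_k(x(t))-e^{-kt/2}\xi_k(x)-\sqrt{1-e^{-kt}}\,g_k\bigr|\le n^{-1/4}$ for all $k\le M$.
\end{enumerate}
\end{lemma}

\subsection{The first modes determine the noisy spectrum}

When two spectra are driven by the same noise, their distance decreases. We bound the rate of decrease from below by replacing the interaction $(a-b)^{-2}$ with a smaller polynomial kernel. This kernel has row averages of order $M$ and rank at most $M$. The distance therefore contracts at rate $M$, apart from a term that involves only the first $M$ modes.

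\begin{lemma}\label{lem:suff}
For all measurable $f:\mathcal W_n\to[-1,1]$ and all $x,y\in\cR(2,0)$,
\[
|\cK_\tau f(x)-\cK_\tau f(y)|\le M^2\|\xi(x)-\xi(y)\|+M^{-1}.
\]
\end{lemma}

\subsection{From Gaussian channels to polynomials}

By the two lemmas, any test of the noisy spectrum can be replaced by a test of the variables $e^{-kt/2}\xi_k+\sqrt{1-e^{-kt}}g_k$, $k\le M$. Polynomials of degree $D$ control the size of $a_k$ when $k\le D/2$. The next modes may be as large as $n$. After noise they have size $ne^{-DT/4}$, while their null fluctuations have size $\sqrt D$. This comparison produces $D^*$. About $1/T$ modes survive the noise, and we approximate any test of them by a polynomial of degree $O(T^{-2}+T^{-1}\log n)$.

\subsection{Signals below the threshold}

For Theorem~\ref{thm:lower}(a), we shift a mode $a_k$ with $k>D/2$ by a multiple of $n$ with a random sign. Polynomials of degree $D$ are affine in the shifted modes, so their means do not change. For part (b), we use that $\dim\cP_D=e^{O(\sqrt D)}$. A law with this many atoms can match all moments, and the surviving modes reveal the atom when $\sqrt D$ is a small multiple of $1/T$.

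\section{Preliminaries}\label{sec:prelim}

\subsection{Chebyshev polynomials}

The $\sS_k$ are orthonormal in $L^2(\SC)$. For $k\ge1$,
\begin{equation}\label{eq:cheb}
\begin{gathered}
\sC_k'=k\sS_{k-1},\qquad \sC_k=\sS_k-\sS_{k-2},\qquad a\,\sS_{k-1}(a)=\sS_k(a)+\sS_{k-2}(a),\\
\frac{\sS_k(a)-\sS_k(b)}{a-b}=\sum_{j+l=k-1}\sS_j(a)\sS_l(b),\qquad
\sS_j\sS_l=\sum_{r=0}^{\min(j,l)}\sS_{j+l-2r}.
\end{gathered}
\end{equation}
For real $a$, let $\rho(a)=1$ if $|a|\le2$, and otherwise define $\rho(a)>1$ by $|a|=\rho+\rho^{-1}$. Then $|\sC_k|\le2\rho^k$, $|\sS_{k-1}|\le k\rho^k$ and $|\sS_{k-1}'|\le k^3\rho^k$. For even $k$ we also have $\rho^k\le\sC_k+3$. It follows that
\begin{equation}\label{eq:rho}
|a_k(x)|\le4\sum_i\rho(x_i)^k\quad(k\ge1),\qquad
\sum_i\rho(x_i)^k\le a_k(x)+4n\quad(k\text{ even}).
\end{equation}
Let $\mathcal I:=\{a:\rho(a)\le e^{2\eta}\}$. This interval extends beyond $[-2,2]$ by between $4\eta^2$ and $5\eta^2$ on each side. On $\mathcal I$,
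\begin{equation}\label{eq:onI}
|\sC_k|\le4,\qquad|\sS_{k-1}|\le2k,\qquad|\sS_{k-1}'|\le2k^3\qquad(k\le\sqrt J).
\end{equation}

\subsection{The eigenvalue process and Gaussian estimates}

The semigroup $\cK_s$ is reversible for $\pi_n$, preserves $\cP_D$, and is realized by
\begin{equation}\label{eq:dbm}
dx_i=\sqrt{\frac2n}\,dB_i+\Bigl(\frac1n\sum_{j\ne i}\frac1{x_i-x_j}-\frac{x_i}2\Bigr)ds .
\end{equation}
From every point of $\mathcal W_n$, this system has a unique continuous strong solution, and its coordinates are distinct at all positive times. See \cite[Section~4.3]{AGZ10}, after the time change $s\mapsto e^s-1$.

If $|\varphi|\le1$ and $g$ is a standard Gaussian vector, then
\begin{equation}\label{eq:shift}
|\E\varphi(u+g)-\E\varphi(u')+\E\varphi(u')-\E\varphi(u'+g)|=|\E\varphi(u+g)-\E\varphi(u'+g)|\le\|u-u'\|.
\end{equation}
The GOE has covariance $(2/n)I$ for the Frobenius inner product. Applying \eqref{eq:shift} to the noisy versions of $\diag(x)$ and $\diag(y)$ gives
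\begin{equation}\label{eq:smooth}
|\cK_sf(x)-\cK_sf(y)|\le\sqrt{n/(2s)}\,\|x-y\|\qquad(|f|\le1).
\end{equation}

We use two more facts about continuous processes. A martingale starting at $0$ with quadratic variation at most $v$ reaches $\pm a$ with probability at most $2e^{-a^2/2v}$. Also, if $dy=-\lambda(s)y\,ds+dh$ with bounded $\lambda\ge0$ and $h(0)=0$, then
\begin{equation}\label{eq:damp}
|y(s)|\le|y(0)|+2\sup_{s'\le s}|h(s')|.
\end{equation}
This follows by integrating by parts in Duhamel's formula.

\subsection{The low-degree likelihood ratio}\label{sec:ldlr}

Let $\sigma:=\spec(P_n)$, and let $L\in\cP_D$ satisfy $\int Lq\,d\pi_n=\int q\,d\sigma$ for all $q\in\cP_D$. Elements of $\cP_D$ are polynomials of degree at most $D$ in the matrix entries. Taking $q=L$ in \eqref{eq:adv} therefore gives $\|L-1\|_{L^2(\pi_n)}\le A$. By reversibility $\ell=\cK_TL$, so $\|\ell-1\|_{L^2(\pi_n)}\le A$ as well.

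Define a signed measure and a positive measure by
\[
\Delta:=\sigma-L\pi_n,\qquad\fm:=\frac{\sigma+|L|\pi_n}{2(1+A)} .
\]
Then $\Delta$ annihilates $\cP_D$, and $|\Delta|\le2(1+A)\fm$. For bounded $f$ and any $q\in\cP_D$, we obtain
\begin{equation}\label{eq:dual}
\Bigl|\int f(p-\ell)\,d\pi_n\Bigr|=\Bigl|\int(\cK_Tf-q)\,d\Delta\Bigr|\le2(1+A)\int|\cK_Tf-q|\,d\fm .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dom}
\int r\,d\fm\le\|r\|_{L^2(\pi_n)}\qquad\text{for all nonnegative }r\in\cP_D .
\end{equation}
In particular, $\fm$ has mass at most one. The planted law will enter the proof only through \eqref{eq:dual} and \eqref{eq:dom}.

\section{Linearizing the modes}\label{sec:linear}

In this section we prove Lemma~\ref{lem:linear} and deduce moment bounds under the null.

\subsection{The equation for the modes}

By It\^o's formula and symmetrization, the drift of $\sum_iF(x_i)$ under \eqref{eq:dbm} is
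\[
\frac1{2n}\sum_{i,j}\frac{F'(x_i)-F'(x_j)}{x_i-x_j}+\frac1{2n}\sum_iF''(x_i)-\frac12\sum_ix_iF'(x_i),
\]
where the terms with $i=j$ are read as $F''(x_i)$. Take $F=\sC_k$, apply \eqref{eq:cheb}, and substitute $\sum_i\sS_j(x_i)=n\delta_{j0}+\nu_x(\sS_j)$ and $\sum_i\sS_j\sS_l(x_i)=n\delta_{jl}+\nu_x(\sS_j\sS_l)$. The terms of order $n$ cancel, and we get
\begin{equation}\label{eq:modes}
da_k=\Bigl(-\frac k2a_k+r_k\Bigr)ds+d\mathcal N_k,
\end{equation}
where
\[
r_k=\frac k{2n}\sum_{j+l=k-2}\bigl[\nu_x(\sS_j)\nu_x(\sS_l)+\nu_x(\sS_j\sS_l)\bigr],\qquad
d\mathcal N_k=k\sqrt{\frac2n}\sum_i\sS_{k-1}(x_i)\,dB_i .
\]
The envelope controls both terms, although it involves only finitely many modes.

\begin{lemma}\label{lem:env}
Let $x\in\cR(4,t_0)$ and $R=e^{\eta+t_0/2}$. For $k\le J$ and $j+l\le J$,
\[
|\nu_x(\sS_j\sS_l)|\le5(j+l)^2\Lambda R^{j+l},\qquad
|r_k|\le\frac{Ck^4\Lambda^2R^k}n,\qquad
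\frac{2k^2}n\sum_i\sS_{k-1}(x_i)^2\le2k^4R^{2k}.
\]
If $t_0=0$, then every $x_i$ lies in $\mathcal I$.
\end{lemma}

\begin{proof}
Up to a constant, which $\nu_x$ annihilates, $\sS_k=\sC_k+\sC_{k-2}+\cdots$. Hence $|\nu_x(\sS_k)|\le5k\Lambda R^k$, and the first two bounds follow from \eqref{eq:cheb}.

Since $J$ is even and $R^J\ge n$, \eqref{eq:rho} gives $\sum_i\rho(x_i)^J\le5\Lambda R^J$. For $t_0=0$ this is at most $n^2=e^{2\eta J}$, which proves the last claim. If $2k\le J$, Jensen's inequality gives $\frac1n\sum_i\rho(x_i)^{2k}\le(5\Lambda R^J/n)^{2k/J}\le R^{2k}$. If $J<2k\le2J$, monotonicity of $\ell^p$ norms gives
\[
\frac1n\sum_i\rho(x_i)^{2k}\le\frac{(5\Lambda R^J)^{2k/J}}n\le\frac{25\Lambda^2}nR^{2k}\le R^{2k}.
\]
The third bound now follows from $|\sS_{k-1}|\le k\rho^k$.
\end{proof}

\subsection{Proof of the linearization}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Put $R(s):=e^{\eta+(t_0-s)_+/2}$. Let $\vartheta$ be the first time $s$ at which $x(s)$ leaves $\cR(2b,(t_0-s)_+)$, capped at $t$. Lemma~\ref{lem:env} applies up to time $\vartheta$.

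\emph{The envelope.} By \eqref{eq:modes}, the process $y_k:=a_kR^{-k}$ satisfies
\[
dy_k=-\frac k2\mathbf 1_{\{s>t_0\}}y_k\,ds+R^{-k}r_k\,ds+R^{-k}d\mathcal N_k .
\]
For $k\le J$ and up to time $\vartheta$, the second term integrates to $O(J^4\Lambda^2\log n/n)=o(1)$. The martingale term has quadratic variation at most $20J^4\log n$. Since $\Lambda^2/J^4\sim n^{0.16}$, all $J$ martingales stay below $\Lambda/4$ in absolute value, except with probability $e^{-n^{0.15}}$. On that event, \eqref{eq:damp} gives $|y_k|\le b\Lambda+\Lambda/2+o(1)<2b\Lambda$ on $[0,\vartheta]$. Continuity then forces $\vartheta=t$, which proves (a).

\emph{The Gaussian approximation.} For $k\le M$, Duhamel's formula gives
\[
\xi_k(x(t))=e^{-kt/2}\xi_k(x)+\int_0^t\frac{e^{-k(t-s)/2}}{\sqrt{2k}}r_k\,ds+Y_k(t),\qquad
Y_k(s):=\int_0^s\frac{e^{-k(t-s')/2}}{\sqrt{2k}}\,d\mathcal N_k(s').
\]
Because $t\ge t_0$, we have $R(s)e^{-(t-s)/2}\le e^\eta$, and also $e^{2M\eta}\le2$. So on $\{\vartheta=t\}$ the drift integral is $O(M^4\Lambda^2\log n/n)=o(n^{-1/4})$.

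Let $E(s)$ be the diagonal matrix with entries $\sqrt k\,e^{-k(t-s)/2}$, $k\le M$. The covariation rate of $Y$ is the matrix
\[
\Gamma_{jk}=E_{jj}E_{kk}\,\frac1n\sum_i\sS_{j-1}(x_i)\sS_{k-1}(x_i)
=E_{jj}E_{kk}\Bigl(\delta_{jk}+\frac{\nu_x(\sS_{j-1}\sS_{k-1})}n\Bigr).
\]
It is positive definite for $s>0$, since the $x_i(s)$ are distinct and $M\le n$. By L\'evy's characterization, $\widetilde B:=\int\Gamma^{-1/2}dY$ is a standard Brownian motion on $[0,t]$. Hence $\int_0^tE_{kk}\,d\widetilde B_k=\sqrt{1-e^{-kt}}\,g_k$ for a standard Gaussian vector $g$.

For $s\le\vartheta$, Lemma~\ref{lem:env} gives $\|\Gamma-E^2\|_{\op}\le CM^4\Lambda/n$. For positive matrices, $\|\Gamma^{1/2}-E\|_{\op}^2\le\|\Gamma-E^2\|_{\op}$ \cite[Theorem~X.1.1]{Bha97}. Thus each coordinate of $Y-\int E\,d\widetilde B=\int(\Gamma^{1/2}-E)\,d\widetilde B$ has quadratic variation at most $n^{-0.89}$ up to time $\vartheta$. All $M$ coordinates then stay below $\frac12n^{-1/4}$, except with probability $e^{-n^{0.38}}$. This proves (b), and the two exceptional probabilities add up to less than $e^{-J}$.
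\end{proof}

\subsection{The modes under the null}

\begin{lemma}\label{lem:null}
One can couple $y\sim\pi_n$ with a standard Gaussian $g\in\R^M$ so that, with probability at least $1-3e^{-J}$, we have $y\in\cR(2,0)$ and $|\xi_k(y)-g_k|\le2n^{-1/4}$ for all $k\le M$. Moreover,
\begin{equation}\label{eq:nullmom}
\|\xi^\alpha\|_{L^4(\pi_n)}\le10^{|\alpha|}\sqrt{\alpha!}\qquad\text{whenever }\wt(\alpha)\le M .
\end{equation}
\end{lemma}

\begin{proof}
Start \eqref{eq:dbm} from $\pi_n$. With probability $1-e^{-cn}$, the GOE has operator norm at most $3$. In that case \eqref{eq:rho} gives $|a_k(x(0))|\le4n3^k\le n^{2k}$, so $x(0)\in\cR(1,4\log n)$. Apply Lemma~\ref{lem:linear} conditionally on $x(0)$ with $t=10\log n$, and put $y:=x(t)\sim\pi_n$. On the remaining event, draw $g$ independently. We have $e^{-kt/2}|\xi_k(x(0))|\le n^{-3}$ and $e^{-kt}\le n^{-10}$, while $\max_k|g_k|\le n$ except with probability $e^{-n}$. This proves the first claim.

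Let $G$ be the event just described, and let $\alpha\ne0$. The function $\xi^\alpha$ is a polynomial of degree at most $M$ in Gaussian variables, so hypercontractivity gives $\|\xi^\alpha\|_8\le7^{M/2}\|\xi^\alpha\|_2$ \cite[Theorem~5.10]{Jan97}. By H\"older's inequality,
\[
\|\xi^\alpha\mathbf 1_{G^c}\|_4\le7^{M/2}(3e^{-J})^{1/8}\|\xi^\alpha\|_4\le\tfrac12\|\xi^\alpha\|_4 .
\]
Using $\|g_k\|_q\le\sqrt q$ and $j^j\le e^jj!$, we conclude that
\[
\|\xi^\alpha\|_4\le2\|\xi^\alpha\mathbf 1_G\|_4\le2\prod_k\bigl\|(|g_k|+1)^{\alpha_k}\bigr\|_4
\le2\prod_k(3\sqrt{\alpha_k})^{\alpha_k}\le10^{|\alpha|}\sqrt{\alpha!}\,.\qedhere
\]
\end{proof}

\section{Coupling the spectra through a polynomial kernel}\label{sec:coupling}

In this section we prove Lemma~\ref{lem:suff}. The only a priori information we need is macroscopic closeness to the semicircle law.

\begin{lemma}\label{lem:W1}
Let $x,y\in\cR(4,0)$. Then $|\nu_x(F)|\le CnM^{-25}$ for every $1$-Lipschitz function $F$ on $\mathcal I$, and
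\[
\sum_i|x_i-y_i|+\|x-y\|^2\le CnM^{-25}.
\]
\end{lemma}

\begin{proof}
Expand $F=F_0+\sum_{k\ge1}F_k\sC_k$ on $[-2,2]$. Since $F(2\cos\theta)$ is $2$-Lipschitz in $\theta$, we have $\sum_kk^2F_k^2\le C$. Let $\widetilde F$ be the truncation at $k\le\sqrt J$. The Cauchy--Schwarz inequality and \eqref{eq:onI} give $|F-\widetilde F|\le CJ^{-1/4}$ on $[-2,2]$ and $|\widetilde F'|\le CJ^{3/4}$ on $\mathcal I$. As $\mathcal I$ extends beyond $[-2,2]$ by at most $5\eta^2$, the first bound holds on all of $\mathcal I$. The envelope gives $|\nu_x(\widetilde F)|\le C\Lambda$. Since $J^{1/4}=M^{25}$, the first claim follows.

For ordered vectors, $\frac1n\sum_i|x_i-y_i|$ is the $1$-Wasserstein distance between the empirical measures. So the second claim follows from Kantorovich duality and $|x_i-y_i|\le5$.
\end{proof}

The next inequality takes the place of homogenization.

\begin{lemma}\label{lem:gap}
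Let $x,y\in\cR(4,0)$ be strictly ordered, and let $d=x-y$. Then
\[
\mathcal D(x,y):=\frac1n\sum_{i\ne j}\frac{(d_i-d_j)^2}{(x_i-x_j)(y_i-y_j)}\ge\frac M{300}\|d\|^2-\frac{M^4}n\|\xi(x)-\xi(y)\|^2 .
\]
\end{lemma}

\begin{proof}
Put $m=M/2$ and $z=(x+y)/2$, and consider the polynomial kernel
\[
G(a,b):=\Bigl(\frac{\sC_m(a)-\sC_m(b)}{a-b}\Bigr)^2 .
\]
By \eqref{eq:onI}, on $\mathcal I^2$ we have $G\le64/(a-b)^2$, $G\le M^4$ and $|\partial_bG|\le2M^6$. Also $0<(x_i-x_j)(y_i-y_j)\le(z_i-z_j)^2$ for $i\ne j$. Writing $G_{ij}=G(z_i,z_j)$, we obtain
\begin{equation}\label{eq:split}
\mathcal D(x,y)\ge\frac1{64n}\sum_{i,j}G_{ij}(d_i-d_j)^2=\frac1{32n}\Bigl(\sum_id_i^2\sum_jG_{ij}-\sum_{i,j}G_{ij}d_id_j\Bigr).
\end{equation}

\emph{Row sums.} By \eqref{eq:cheb},
\[
\frac{\sC_m(a)-\sC_m(b)}{a-b}=\sum_{l=0}^{m-1}\bigl(\sS_l(a)-\sS_{l-2}(a)\bigr)\sS_{m-1-l}(b).
\]
Orthonormality gives $\int G(a,b)\,\SC(db)=1+\sum_{l=1}^{m-1}\sC_l(a)^2$. For every real $a$, we have $\sC_l^2+\sC_{2l}^2=2+\sC_{2l}+\sC_{2l}^2\ge7/4$. We sum this over $1\le l\le(m-1)/2$, where each index occurs at most twice. The integral is therefore at least $\frac78\lfloor\frac{m-1}2\rfloor\ge M/6$. Lemma~\ref{lem:W1} lets us pass first from $\SC$ to $x$ and then from $x$ to $z$, so
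\[
\frac1n\sum_jG_{ij}\ge\frac M6-CM^{6-25}\ge\frac M8\qquad\text{for every }i.
\]

\emph{The finite-rank term.} Expand $G(a,b)$ in the products $\sS_{k-1}(a)\sS_{l-1}(b)$ with $k,l\le M$. By Parseval's identity, the coefficient matrix has Frobenius norm at most $M^4$. Hence
\[
\sum_{i,j}G_{ij}d_id_j\le M^4\sum_{k\le M}\beta_k^2,\qquad\beta_k:=\sum_i\sS_{k-1}(z_i)d_i .
\]
A Taylor expansion at the midpoints $z_i$ gives $|a_k(x)-a_k(y)-k\beta_k|\le k^4\|d\|^2$. With Lemma~\ref{lem:W1},
\[
\sum_{k\le M}\beta_k^2\le4\|\xi(x)-\xi(y)\|^2+2M^7\|d\|^4\le4\|\xi(x)-\xi(y)\|^2+CnM^{-18}\|d\|^2 .
\]
Inserting both estimates into \eqref{eq:split} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Run \eqref{eq:dbm} from $x$ and from $y$ with the same Brownian motions. Put $d(s)=x(s)-y(s)$ and $\delta(s)=\xi(x(s))-\xi(y(s))$. Let $\vartheta$ be the first time either path leaves $\cR(4,0)$, capped at $\tau/2$. By Lemma~\ref{lem:linear}(a), $\Pp(\vartheta<\tau/2)\le2e^{-J}$.

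\emph{The modes stay close.} By \eqref{eq:modes},
\[
d\delta_k=-\frac k2\delta_k\,ds+\frac{r_k(x)-r_k(y)}{\sqrt{2k}}\,ds+\sqrt{\frac kn}\sum_i\bigl(\sS_{k-1}(x_i)-\sS_{k-1}(y_i)\bigr)dB_i .
\]
Up to time $\vartheta$, the middle drift is $O(M^4\Lambda^2/n)$. By \eqref{eq:onI} and Lemma~\ref{lem:W1}, the martingale has variation rate at most $4M^7\|d\|^2/n\le CM^{-18}$. We apply \eqref{eq:damp} and Doob's inequality to each of the $M$ coordinates, and get
\begin{equation}\label{eq:delta}
\E\,\delta^*\le\|\delta(0)\|+CM^{-8},\qquad\delta^*:=\sup_{s\le\vartheta}\|\delta(s)\| .
\end{equation}

\emph{The spectra contract.} The Brownian terms cancel in $d$, and symmetrizing the drift gives $\frac d{ds}\|d\|^2=-\|d\|^2-\mathcal D(x(s),y(s))$ for $s>0$. On $\{\vartheta=\tau/2\}$, Lemma~\ref{lem:gap} and Gronwall's inequality yield
\[
n\|d(\tau/2)\|^2\le25n^2e^{-M\tau/600}+300M^3(\delta^*)^2 .
\]

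\emph{Smoothing.} We use \eqref{eq:smooth} for the remaining time $\tau/2$. Since $\tau=M^{-1/2}$,
\[
|\cK_\tau f(x)-\cK_\tau f(y)|\le4e^{-J}+M^{1/4}\bigl(5ne^{-\sqrt M/1200}+18M^{3/2}\,\E\,\delta^*\bigr).
\]
By \eqref{eq:delta}, the right side is at most $M^2\|\delta(0)\|+M^{-1}$.
\end{proof}

\section{From Gaussian channels to polynomials}\label{sec:poly}

We now prove Theorem~\ref{thm:main}. The left side of \eqref{eq:main} is always at most $2+A$. We may therefore assume that $n$ is large and that $ne^{-DT/4}\le\sqrt{\log n}$. Both \eqref{eq:dual} and \eqref{eq:dom} remain true, for the same $\ell$ and $\fm$, when $\cP_D$ is replaced by a smaller space. So if $D$ exceeds $\lceil\max\{C_*T^{-2},8T^{-1}\log n\}\rceil$, we lower it to this value, at which the first term of \eqref{eq:main} is absorbed by the second. Thus we work under
\begin{equation}\label{eq:standing}
e^{DT/4}\ge n/\sqrt{\log n},\qquad C_*T^{-2}\le D\le n^{3\kappa}.
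\end{equation}
Put
\[
t:=T-\tau,\qquad K:=\lfloor D/2\rfloor,\qquad K_0:=\lfloor D/12\rfloor,\qquad u_k(x):=\frac{\xi_k(x)}{\sqrt{e^{kt}-1}} .
\]
Since $\tau\le n^{-5\kappa}$, \eqref{eq:standing} implies $t\ge0.99T$, $D\tau\le1$, $D\le M$, $DT\ge3\log n$ and $K_0t\ge\frac15\log n$. Applying \eqref{eq:dom} to $\xi^{2\alpha}$ and using \eqref{eq:nullmom}, we have
\begin{equation}\label{eq:mom}
\|\xi^\alpha\|_{L^2(\fm)}\le10^{|\alpha|}\sqrt{\alpha!}\qquad\text{whenever }\wt(\alpha)\le D/2 .
\end{equation}

\subsection{Polynomial approximation in the Gaussian model}

We begin with a Taylor formula in which variable $k$ has weight $k$.

\begin{lemma}\label{lem:taylor}
Let $I$ be a finite set of positive integers, let $(\theta_k)_{k\in I}$ be real, and let $w\ge0$. With $\Theta=\sum_{k\in I}\theta_k$ and $\alpha$ ranging over multi-indices supported on $I$,
\[
\Bigl|e^{\ii\Theta}-\sum_{\wt(\alpha)\le w}\frac{(\ii\theta)^\alpha}{\alpha!}\Bigr|\le\sum_{w<\wt(\alpha)\le w+\max I}\frac{|\theta^\alpha|}{\alpha!}.
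\]
\end{lemma}

\begin{proof}
Let $E_0=e^{\ii\Theta}$, and let $E_m$ be the integral of $e^{\ii s_m\Theta}$ over $1\ge s_1\ge\dots\ge s_m\ge0$. Then $|E_m|\le1/m!$ and $E_m=1/m!+\ii\Theta E_{m+1}$. Attach the term $\ii^m\theta_{k_1}\cdots\theta_{k_m}E_m$ to each word $(k_1,\dots,k_m)$ in $I$. By the recursion, this term equals $\ii^m\theta_{k_1}\cdots\theta_{k_m}/m!$ plus the terms of the one-letter extensions of the word. Starting from the empty word, expand every word whose letters sum to at most $w$. The letters of each leftover word sum to a number in $(w,w+\max I]$. Since $|\alpha|!/\alpha!$ words have content $\alpha$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:standing}, with $C_*$ a sufficiently large absolute constant. Let $\varphi:\R^{K_0}\to[-1,1]$ be measurable, and put $F(x):=\E\varphi(u(x)+g)$, where $u=(u_k)_{k\le K_0}$ and $g$ is standard Gaussian. Then some $q\in\cP_D$ satisfies $\int|F-q|\,d\fm\le n^{-c}$.
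\end{lemma}

\begin{proof}
We approximate $e^{-\ii\omega\cdot u}$ for each typical frequency $\omega$, and then integrate over $\omega$. Put $S:=\epsilon DT\ge3\epsilon\log n$, with $\epsilon=\epsilon(\bar T)>0$ chosen below, and let
\[
\Omega:=\Bigl\{\omega\in\R^{K_0}:\sum_ke^{-kt/8}\omega_k^2\le S+\frac4t\Bigr\}.
\]
For $\omega\sim N(0,I/4)$, we have $\E\exp(\sum_ke^{-kt/8}\omega_k^2)=\prod_k(1-\frac12e^{-kt/8})^{-1/2}\le e^{4/t}$. Hence $\Pp(\omega\notin\Omega)\le e^{-S}$.

\emph{Step 1: degree budgets.} Let $j_0\ge0$ be minimal with $2^{j_0}\ge1/t$, so that $2^{j_0}\le1+2/t$ and $2^{j_0}\le K_0$. Partition $\{1,\dots,K_0\}$ into the blocks $I_j=[2^j,2^{j+1})$ for $j<j_0$ and $I_{j_0}=[2^{j_0},K_0]$. Fix $\omega\in\Omega$, and for $k\in I_j$ set
\[
z_j:=e^{2^{-j}/4},\qquad y_k:=\frac{10z_j^k|\omega_k|}{\sqrt{e^{kt}-1}},\qquad
V_j:=\sum_{k\in I_j}(2y_k+y_k^2),\qquad w_j:=2^{j+2}(S+V_j).
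\]
On every block $z_j^k\le2e^{kt/4}$, so $y_k\le20|\omega_k|(2\sinh(kt/2))^{-1/2}$. It follows that $k(2y_k+y_k^2)\le C't^{-1}e^{-kt/8}(1+\omega_k^2)$ with $C'$ absolute. Since $2^j\le k$ on $I_j$ and $\omega\in\Omega$,
\[
\sum_jw_j\le8\cdot2^{j_0}S+\frac{4C'}t\Bigl(S+\frac{12}t\Bigr)\le\frac D4 .
\]
The last inequality holds when $\epsilon$ is small in terms of $\bar T$ and $C_*$ is large in terms of $C'$. Also $\sum_j\max I_j\le2^{j_0+1}+K_0\le D/4$.

\emph{Step 2: one frequency.} Apply Lemma~\ref{lem:taylor} on block $I_j$ with $\theta_k=-\omega_ku_k(x)$ and $w=w_j$. Let $p_\omega(x)$ be the product of the resulting Taylor polynomials, and let $\mathrm{Rem}_j(x)$ be the remainder bounds. Each block exponential has modulus one, so
\[
|e^{-\ii\omega\cdot u(x)}-p_\omega(x)|\le\prod_j(1+\mathrm{Rem}_j(x))-1 .
\]
By Step 1, the right side is a nonnegative combination of terms $|\xi^\alpha|$ with $\wt(\alpha)\le D/2$. The bound \eqref{eq:mom} factorizes over the blocks. So Minkowski's inequality bounds the $L^2(\fm)$ norm of the right side by $\prod_j(1+\epsilon_j)-1$, where
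\[
\epsilon_j:=\sum_{\wt(\alpha)>w_j}\ \prod_{k\in I_j}\frac{(y_kz_j^{-k})^{\alpha_k}}{\sqrt{\alpha_k!}}
\le z_j^{-w_j}\prod_{k\in I_j}\sum_{a\ge0}\frac{y_k^a}{\sqrt{a!}}\le z_j^{-w_j}e^{V_j}=e^{-S}.
\]
Here we used $\sum_ay^a/\sqrt{a!}\le e^{2y+y^2}$. To check this, note that the sum is at most $1/(1-y)$ for $y\le1/2$, and at most $\sqrt2e^{y^2}$ for all $y\ge0$ by the Cauchy--Schwarz inequality. As $j_0\le C\log n$, we conclude that
\begin{equation}\label{eq:onefreq}
\|e^{-\ii\omega\cdot u}-p_\omega\|_{L^2(\fm)}\le(1+e^{-S})^{j_0+1}-1\le n^{-c}\qquad(\omega\in\Omega).
\end{equation}

\emph{Step 3: integration over frequencies.} Let $\psi$ be the square root of the standard Gaussian density on $\R^{K_0}$, and put $\psi_x:=\psi(\cdot-u(x))$. Then $F(x)=\int\varphi\,\psi_x^2$. For the unitary Fourier transform, $\widehat{\psi_x}(\omega)=e^{-\ii\omega\cdot u(x)}\widehat\psi(\omega)$, and $|\widehat\psi|^2$ is the density of $N(0,I/4)$. Define $\chi_x\in L^2(\R^{K_0})$ and $q$ by
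\[
\widehat{\chi_x}(\omega):=\mathbf 1_\Omega(\omega)\,p_\omega(x)\,\widehat\psi(\omega),\qquad q(x):=\int\varphi\,|\chi_x|^2 .
\]
The polynomial $p_\omega$ is a combination of monomials $\xi^\alpha$ with $\wt(\alpha)\le D/4$, whose coefficients are bounded measurable functions on $\Omega$. Thus $q\in\cP_D$. With $\gamma(x):=\|\psi_x-\chi_x\|_{L^2}$, the Cauchy--Schwarz inequality gives $|F-q|\le\gamma(2+\gamma)$. Plancherel's theorem and \eqref{eq:onefreq} give $\int\gamma^2\,d\fm\le e^{-S}+n^{-2c}$. Since $\fm$ has mass at most one, the lemma follows after decreasing $c$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a measurable $f$ with $|f|\le1$. By \eqref{eq:dual}, it suffices to approximate $\cK_Tf$ in $L^1(\fm)$ by an element of $\cP_D$.

\emph{Good initial spectra.} Let $Z(x):=\frac1n\sum_i\rho(x_i)^{2K}$. By \eqref{eq:rho}, $Z$ is at most the nonnegative polynomial $4+a_{2K}/n\in\cP_D$. So \eqref{eq:dom} and \eqref{eq:nullmom} give $\int Z\,d\fm\le5$. Define
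\[
\mathcal G:=\{|a_k|\le\Lambda\text{ for all }k\le K\}\cap\{Z\le n^{1/20}\}.
\]
Markov's inequality and \eqref{eq:mom} give $\fm(\mathcal G^c)\le CK^2\Lambda^{-2}+5n^{-1/20}\le Cn^{-1/20}$.

By \eqref{eq:standing}, $e^{KT}\ge n^{1.99}$, so $nZ\le e^{0.6KT}$ on $\mathcal G$. Hence, on $\mathcal G$, \eqref{eq:rho} yields
\begin{equation}\label{eq:high}
|a_k|\le4nZ\quad(K<k\le2K),\qquad|a_k|\le4(nZ)^{k/2K}\le4e^{0.3kT}\quad(k>2K).
\end{equation}
For $k>K$ we have $k>D/2$, so $\Lambda e^{0.49kT}\ge n^{1.07}\ge4nZ$. Therefore $\mathcal G\subset\cR(1,0.98T)$.

\emph{Reduction to the Gaussian model.} For $v\in\R^M$, put
\[
\phi(v):=\min\Bigl\{1,\inf_{y\in\cR(2,0)}\bigl(\cK_\tau f(y)+M^2\|v-\xi(y)\|\bigr)\Bigr\}.
\]
This function is $M^2$-Lipschitz and takes values in $[-1,1]$. By Lemma~\ref{lem:suff}, $|\phi\circ\xi-\cK_\tau f|\le M^{-1}$ on $\cR(2,0)$. Let $\varphi(v):=\phi\bigl((\sqrt{1-e^{-kt}}\,v_k)_{k\le M}\bigr)$. Since $\cK_Tf=\cK_t\cK_\tau f$ and $t\ge0.98T$, Lemma~\ref{lem:linear} gives, for $x\in\mathcal G$,
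\[
\bigl|\cK_Tf(x)-\E\varphi\bigl((u_k(x))_{k\le M}+g\bigr)\bigr|\le M^{-1}+M^{5/2}n^{-1/4}+4e^{-J}\le2M^{-1}.
\]
Let $F(x)$ be the same Gaussian expectation with $u_k$ replaced by $0$ for $k>K_0$. After integrating out $g_k$ for $k>K_0$, it has the form required by Lemma~\ref{lem:poly}. By \eqref{eq:shift},
\begin{equation}\label{eq:toF}
\int|\cK_Tf-F|\,d\fm\le2\fm(\mathcal G^c)+2M^{-1}+\int_{\mathcal G}\Bigl(\sum_{K_0<k\le M}u_k^2\Bigr)^{1/2}d\fm .
\end{equation}

\emph{The discarded modes.} For $k>K_0$ we have $u_k^2\le2e^{-kt}\xi_k^2=e^{-kt}a_k^2/k$. We treat three ranges. First, \eqref{eq:mom} gives
\[
\int\sum_{K_0<k\le K}u_k^2\,d\fm\le\frac{200\,e^{-K_0t}}t\le n^{-1/6}.
\]
Second, $(K+1)t\ge DT/2-1$ and $K(1-e^{-t})\ge c\log n$. So on $\mathcal G$, by \eqref{eq:high},
\[
\sum_{K<k\le2K}u_k^2\le\frac{16n^2Z^2e^{-(K+1)t}}{K(1-e^{-t})}\le CZ^2\,\frac{n^2e^{-DT/2}}{\log n}.
\]
Third, on $\mathcal G$ we have $\sum_{2K<k\le M}u_k^2\le16Me^{-0.78KT}\le n^{-1}$. Since $\int Z\,d\fm\le5$, the right side of \eqref{eq:toF} is at most $Cne^{-DT/4}/\sqrt{\log n}+Cn^{-c}$.

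Finally, insert the polynomial $q$ of Lemma~\ref{lem:poly} into \eqref{eq:dual} and take the supremum over $f$. This proves \eqref{eq:main}.
\end{proof}

\section{Proofs for the lower bounds}\label{sec:lower}

In both parts of Theorem~\ref{thm:lower}, we build a law $\sigma$ on $\mathcal W_n$ that agrees with $\pi_n$ on $\cP_D$. We then let $P_n$ be the law of $O\diag(x)O^{\mathsf T}$, with $x\sim\sigma$ and an independent Haar orthogonal matrix $O$. The Haar average of a matrix polynomial of degree at most $D$ belongs to $\cP_D$, so $\adv_{\le D}(Q_n,P_n)=0$.

\subsection{A large mode with a random sign}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $k$ be the least integer with $2k>D$ and $ne^{-kT/2}\le n^{1/20}$. Either $k=\lfloor D/2\rfloor+1$, or $ne^{-kT/2}\ge e^{-\bar T/2}n^{1/20}$. In both cases $ne^{-kT/2}\to\infty$. Hence $k\le2T^{-1}\log n\le M/2$, and in both cases
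\[
\Xi_n:=ne^{-kT/2}/\sqrt k\to\infty .
\]

\emph{Two densities.} Let
\[
h:=\sS_k-\frac{k+1}{k+3}\sS_{k+2}=-\sC_{k+2}+\frac2{k+3}\sS_{k+2},
\]
so that $|h|\le4$ on $[-2,2]$. Then $\mu_\pm:=(1\pm h/8)\SC$ are probability measures with $\mu_\pm\ge\frac12\SC$. The numbers $\beta_j:=\frac18\int\sC_jh\,d\SC$ vanish for $j<k$, and $\beta_k=1/8$.

\emph{Realizing the modes exactly.} We claim that for each $y\in\cR(2,0)$ there are $x^\pm\in\cR(2,T)$, depending continuously on $y$, such that
\begin{equation}\label{eq:target}
a_j(x^\pm)=a_j(y)\pm n\beta_j\qquad(1\le j<2k).
\end{equation}
Fix a sign, and let $z_1,\dots,z_n$ be the $i/n$-quantiles of $\mu_\pm$. For every smooth $F$, we have $|\sum_iF(z_i)-n\int F\,d\mu_\pm|\le4\sup_{[-2,2]}|F'|$. In particular $a_j(z)=\pm n\beta_j+O(j^2)$. For $v\in\R^{2k-1}$ with $\|v\|\le n^{1/5}$, put
\[
x_i(v):=z_i+\frac1n\sum_{l<2k}v_l\,\sS_{l-1}(z_i),\qquad H_j(v):=\frac{a_j(x(v))-a_j(y)\mp n\beta_j}j .
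\]
Then $|x_i(v)-z_i|\le n^{-3/4}$, so $x_i(v)\in\mathcal I$. Also $\|H(0)\|\le CM\Lambda$. By \eqref{eq:onI},
\[
\partial_lH_j(v)=\frac1n\sum_i\sS_{j-1}(x_i(v))\sS_{l-1}(z_i)=\Sigma_{jl}+O(M^4n^{-3/4}),\qquad
\Sigma_{jl}:=\int\sS_{j-1}\sS_{l-1}\,d\mu_\pm .
\]
Since $\Sigma\succeq\frac12I$, the map $v\mapsto v-\Sigma^{-1}H(v)$ is a $\frac12$-contraction of the ball $\|v\|\le n^{1/5}$ into itself. At its fixed point $H(v)=0$, and sorting $x(v)$ gives a vector $x^\pm$ satisfying \eqref{eq:target}.

It remains to check the envelope. For $j<k$, the modes of $x^\pm$ are those of $y$. Each coordinate has $\rho\le1+2n^{-3/8}$. So for $k\le j\le J$, \eqref{eq:rho} gives $|a_j(x^\pm)|\le8n\le\Lambda e^{jT/2}$, by the choice of $k$. This proves the claim.

\emph{The planted law.} Draw $y\sim\pi_n$. If $y\in\cR(2,0)$, output $x^+$ or $x^-$ with equal probability, and otherwise output $y$. A monomial $\xi^\alpha$ with $\wt(\alpha)<2k$ contains at most one factor $\xi_j$ with $j\ge k$, counted with multiplicity. By \eqref{eq:target}, its average over $x^+$ and $x^-$ equals its value at $y$. So the output law $\sigma$ agrees with $\pi_n$ on $\cP_D$.

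\emph{The test.} By Lemma~\ref{lem:null}, $\xi_k$ is tight under $\pi_n$, and $y\in\cR(2,0)$ with probability $1-o(1)$. Lemma~\ref{lem:linear} with $t=t_0=T$ shows that the noisy planted spectrum has $|\xi_k|=\Xi_n/(8\sqrt2)+O_{\Pp}(1)$. The test $\{|\xi_k|>\Xi_n/20\}$ therefore has both errors $o(1)$.
\end{proof}

\subsection{A law with few atoms}

We use the Richter--Tchakaloff theorem \cite{Ric57,BT06}. It states that if $\mu$ is a finite positive measure on a set $\mathcal X$ and $V$ is a finite-dimensional space of $\mu$-integrable functions, then some positive measure supported on at most $\dim V$ points of $\mathcal X$ has the same integrals on $V$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We may take $D=\lfloor10^{-6}T^{-2}\rfloor$, which tends to infinity. An integer $j$ has at most $e^{\pi\sqrt{2j/3}}$ partitions, so $\dim\cP_D\le e^{3\sqrt D}\le e^{0.003/T}$. Apply the theorem with $V=\cP_D$ to the restriction of $\pi_n$ to $\cR(2,0)$, and leave $\pi_n$ unchanged elsewhere. The resulting law $\sigma$ agrees with $\pi_n$ on $\cP_D$. By Lemma~\ref{lem:null}, it gives mass $1-o(1)$ to a set $\mathcal A\subset\cR(2,0)$ of at most $e^{0.003/T}$ points.

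Let $N:=\lfloor1/(200T)\rfloor$ and $r:=\sqrt{N/200}$, so that $N\to\infty$ and $N\le M$. The test declares the planted law if the observed vector $(\xi_k)_{k\le N}$ lies within distance $2r$ of $(e^{-kT/2}\xi_k(x))_{k\le N}$ for some $x\in\mathcal A$.

For $k\le N$ we have $1-e^{-kT}\le1/200$. So by Lemma~\ref{lem:linear} with $t_0=0$, a noisy planted spectrum passes the test with probability $1-o(1)$. Under the null, use the coupling of Lemma~\ref{lem:null}. Outside an event of probability $o(1)$, passing the test requires $(g_k)_{k\le N}$ to lie in one of $|\mathcal A|$ fixed balls of radius $3r$. Each ball has Gaussian measure at most
\[
(2\pi)^{-N/2}\Bigl(\frac{2\pi e}N\Bigr)^{N/2}(3r)^N=\Bigl(\frac{9e}{200}\Bigr)^{N/2}\le e^{-N}.
\]
The null error is thus at most $e^{0.003/T-N}+o(1)=o(1)$.
\end{proof}

\section*{Use of AI tools}
The results, proofs and text of this paper were produced by an AI model. They have not been independently checked.

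\end{document}
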